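\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathcal{R}}
\begin{document}

\begin{center}
\Large{Two-stage Monitoring of High-Dimensional Data Streams with Global FDR Control and Optimal Identification Delay}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
A scheme for monitoring many data streams has to raise an alarm and to say which streams are abnormal. Li (2017) separated these tasks into two stages, calibrated the second stage by an inequality for the per-comparison error rate, and left control of the global false discovery rate (FDR) as an open problem. We show that the inequality is false in general. We then give a two-stage procedure that controls the in-control average run length and the global FDR, over all horizons at once and with no assumption on the out-of-control distributions. Each stream spends its error budget at the times when the other streams point to a fault. Suppose that $m_1$ of $m$ independent streams change together before time $T$, and put $H=\log(m/m_1)+\max\{\log(1/\alpha),m_1^{-1}\log(T/\alpha)\}$. The procedure identifies them after $H/I+O(\sqrt H)$ observations on average, where $I$ is the Kullback--Leibler number. Bonferroni-type schemes need about $I^{-1}\log\{mT/(\alpha m_1)\}$. Moreover, no scheme with global FDR at most $\alpha$ identifies a typical abnormal stream more than $O(\log H)$ observations sooner, except with probability $\alpha+O(1/H)$. This comparison extends to unequal shifts and staggered changes, and the orders $\log H$ and $\alpha$ cannot be improved.
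\end{abstract}

\section{Introduction}

In many applications of statistical process control, hundreds or thousands of data streams are watched at once. A monitoring scheme should signal soon after the system leaves its in-control (IC) state, and it should flag the streams that are out-of-control (OC). Efficient methods for the first task are given by Mei (2010), Xie and Siegmund (2013), Zou et al.\ (2015), Fellouris and Sokolov (2016) and Chan (2017); see Halme and Koivunen (2026) for a survey. For the second task, a common approach applies the procedure of Benjamini and Hochberg (1995) at every time point, as in Gandy and Lau (2013). This controls the false discovery rate (FDR) at each time. It does not control the global FDR, which counts all the flags of the monitoring period.

Li (2017) proposed to treat the two tasks in two stages. A global chart raises the alarm and determines the IC average run length (IC-ARL). Local charts then flag streams, with a control limit chosen to control the per-comparison error rate (PCER). The guarantee rests on Proposition 1 of that paper, which states that, given an alarm, a false flag is most likely when all streams are IC. For the global FDR, Li observed that testing at level $\alpha/T$ at each of $T$ time points is valid but very conservative, and posed the design of a satisfactory scheme as an open problem.

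Later work has obtained FDR control under a prior on the change-points (Chen et al., 2020) and at each fixed time (Lee et al., 2025). The closest results are those of Dandapanthula and Ramdas (2025). They show that a scheme whose first false flag has finite mean cannot control the FDR at all stopping times. They control instead the ratio of the FDR to the expected monitoring time, allowing dependent streams, and prove first-order optimality for that criterion. To obtain FDR $\alpha$ within a horizon $T$, their procedure is run at level $\alpha/T$. Every OC stream then has to supply $\log T$ units of evidence by itself.

In this paper we show that, for independent streams, this cost can be shared among the OC streams, and we determine by how much. The other streams indicate \emph{when} a fault has occurred, so a stream can save its error budget for that moment. Our results are as follows. Proposition \ref{prop:false} shows that Li's inequality can fail badly. Theorem \ref{thm:valid} replaces it by a guarantee that covers the global FDR as well as the PCER, holds for every alarm rule, and assumes nothing about the OC distributions. Theorem \ref{thm:opt}, the main result, compares our procedure on the same data with every scheme that controls the global FDR. It is uniform in the number of streams, the number of OC streams, the horizon and the level. Corollary \ref{cor:atdoc} gives the optimal mean delay explicitly.

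Several ingredients are borrowed. The two-stage design is Li's. We use the conversion of $p$-values to $e$-values (Vovk and Wang, 2021), the e-BH procedure (Wang and Ramdas, 2022), error spending (Lan and DeMets, 1983), and weights learned from other hypotheses (Ignatiadis and Huber, 2021). Our global statistic is a penalized maximum over subsets, as in Fellouris and Sokolov (2016), and our lower bound builds on the change-of-measure method of Lai (1998). Pooling streams is known to speed up tests of intersection hypotheses (see, e.g., Dubey and Huo, 2026). Here it speeds up decisions about individual streams. To our knowledge, the spending rule and the matching delay bounds are new.

Section 2 examines the existing guarantees. Section 3 describes the proposed procedure, and Section 4 studies its delay, including the case of Gaussian location shifts. Section 5 contains concluding remarks. The theorems are proved in the Appendix.

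\section{Results on existing monitoring procedures}

We observe $m$ mutually independent streams $X_{i,1},X_{i,2},\ldots$, $i=1,\ldots,m$. Stream $i$ has an unknown change-point $\tau_i\in\{1,2,\ldots,\infty\}$. Before $\tau_i$ it is IC, and its observations are i.i.d.\ from a known distribution. From $\tau_i$ on it is OC, and its law is arbitrary. Monitoring does not alter the data.

At time $t$ a scheme flags a set $\R_t$ of streams, using the data so far and possibly independent randomization. Let $R_t=|\R_t|$, and let $V_t$ be the number of $i\in\R_t$ with $t<\tau_i$. The PCER is $E(V_t)/m$, and the point-wise and global FDR are
\[
\text{LFDR}_t=E\Big(\frac{V_t}{R_t\vee1}\Big),\qquad
\text{GFDR}_T=E\Big(\frac{\sum_{t\le T}V_t}{(\sum_{t\le T}R_t)\vee1}\Big).
\]
Fix $\alpha\in(0,1/2]$. We call a scheme \emph{valid} if $\text{GFDR}_T\le\alpha$ for every $T$, all change-points and all OC laws. We write $P_0$ for probability when no stream ever changes.

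Li's procedure signals when a global statistic $G$ exceeds $h$, and then flags the streams whose $p$-value $p_i$ is at most some $\epsilon$. Proposition 1 of Li (2017) asserts that if the OC $p$-values have non-increasing densities, then for every IC stream $i$
\begin{equation}\label{eq:li}
P_1(p_i\le\epsilon\mid G>h)\le P_0(p_i\le\epsilon\mid G>h),
\end{equation}
where $P_1$ is the true distribution. Such a comparison does hold for Wald's statistic with normal data (Heller et al., 2019). It does not hold in general.

\begin{proposition}\label{prop:false}
For every $m\ge3$ there are statistics $G=\sum_i g_\epsilon(p_i)$, with $g_\epsilon$ non-increasing, and configurations with two OC streams having non-increasing $p$-value densities, such that as $\epsilon\to0$ the left side of \eqref{eq:li} tends to $1$ and the right side tends to $1/m$.
\end{proposition}

\begin{proof}
Put $\epsilon'=\epsilon^{m-1/2}$, $g_\epsilon(p)=1\{p\le\epsilon\}+m\,1\{p\le\epsilon'\}$ and $h=m-1/2$. Then $G>h$ exactly when all $p_i\le\epsilon$ or some $p_i\le\epsilon'$. Under $P_0$ the $p_i$ are uniform, and the first event has probability $\epsilon^m=o(\epsilon')$. Hence $P_0(G>h)\sim m\epsilon'$ and $P_0(p_i\le\epsilon,G>h)\sim\epsilon'$. Under $P_1$, let two of the $p$-values be uniform on $[0,\epsilon]$. The first event now has probability $\epsilon^{m-2}$, and the second has probability at most $m\epsilon^{m-3/2}$. So the left side of \eqref{eq:li} is at least $1/(1+m\sqrt\epsilon)$.
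\end{proof}

If these $p$-values are drawn independently over time, the conditional laws in \eqref{eq:li} are the laws at the first alarm. A procedure calibrated to a PCER near $1/m$ then has a true PCER near $(m-2)/m$. The step that fails in Li's proof is the monotonicity of the function called $b(p_1)$ there. The example does not decide whether \eqref{eq:li} holds for the particular statistic used in Li's simulations. Conditional $p$-values (Heller et al., 2018) give a correct second stage for a single global test, but they do not bound the errors accumulated over time.

\section{Proposed two-stage monitoring procedure}

Each stream has a local statistic $W_{i,t}\ge0$, computed from $X_{i,1},\ldots,X_{i,t}$, such that
\begin{equation}\label{eq:W}
P(W_{i,t}\ge x)\le e^{-x}\qquad(x\ge0,\ t<\tau_i).
\end{equation}
For example, $W_{i,t}=-\log p_{i,t}$ for any valid $p$-value. Put
\[
e_{i,t}=\phi(W_{i,t}),\qquad \phi(x)=\frac{2e^x}{(2+x)^2}.
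\]
The function $\phi$ is increasing on $[0,\infty)$ and $\int_0^\infty\phi(x)e^{-x}dx=1$. Therefore $E(e_{i,t})\le1$ for $t<\tau_i$.

\subsection{First stage: Controlling the IC-ARL}

The global monitoring statistic is
\begin{equation}\label{eq:G}
G_t=\max_{A\subseteq\{1,\ldots,m\}}\Big\{\log\frac{|A|!}{(2m)^{|A|}}+\sum_{i\in A}\log e_{i,t}\Big\},
\end{equation}
where the empty set contributes $0$. An alarm is given whenever $G_t>h$. The choice $h=\log(4\gamma)$ guarantees an IC-ARL of at least $\gamma$, and $h$ may be lowered by simulation to match $\gamma$ more closely.

\subsection{Second stage: Controlling the global FDR}

Let $G_{-i,t}$ be the maximum in \eqref{eq:G} over the sets $A$ that do not contain $i$. Let $\rho_t=1/\{(t+3)\log^2(t+3)\}$, so that $\sum_{t\ge1}\rho_t\le1$. Define
\[
b_{i,t}=\min\{1,\rho_te^{G_{-i,t}}\},\qquad B_{i,t}=1+\sum_{u=1}^tb_{i,u},\qquad B_{i,0}=1,
\]
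and
\begin{equation}\label{eq:w}
w_{i,t}=\frac{\rho_t}2+\frac12\Big(\frac1{B_{i,t-1}}-\frac1{B_{i,t}}\Big)
=\frac{\rho_t}2+\frac{b_{i,t}}{2B_{i,t-1}B_{i,t}} .
\end{equation}
The weight $w_{i,t}$ is the share of the error budget of stream $i$ that is spent at time $t$. It does not depend on the data of stream $i$, and $\sum_tw_{i,t}\le1$ by telescoping. While the system is IC, $B_{i,t}$ has mean at most $3$, however long the monitoring lasts. A substantial share is therefore still available when the other streams first show a fault.

Call a nonempty set $\R$ of streams \emph{self-consistent} at time $t$ if
\begin{equation}\label{eq:sc}
w_{i,t}e_{i,t}\ge\frac{m}{\alpha|\R|}\qquad\text{for all }i\in\R .
\end{equation}
A union of self-consistent sets is self-consistent. The procedure is the following.
\begin{itemize}
\item[\textbf{Stage 1:}] At each time $t$, update the weights and compute $G_t$. If $G_t\le h$, flag nothing. Otherwise give an alarm and go to Stage 2.
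\item[\textbf{Stage 2:}] Flag the largest self-consistent set, if there is one, and continue monitoring.
\end{itemize}
For each size of $A$, the maximum in \eqref{eq:G} is attained at the largest $e_{i,t}$. Given the $W_{i,t}$, one time step thus requires only sorting and running maxima.

\begin{theorem}\label{thm:valid}
Assume \eqref{eq:W}.
\begin{itemize}
\item[(a)] If $h=\log(4\gamma)$, the IC-ARL is at least $\gamma$.
\item[(b)] For all change-points and OC laws, and for any alarm rule in Stage 1,
\[
E\Big(\sup_{T\ge1}\frac{\sum_{t\le T}V_t}{(\sum_{t\le T}R_t)\vee1}\Big)\le\sum_{t=1}^\infty\mathrm{LFDR}_t\le\alpha .
\]
In particular the procedure is valid, and its FDR and PCER at the first alarm, or at any other random time, are at most $\alpha$.
\item[(c)] Suppose that Stage 2 instead flags stream $i$ when $e^{-W_{i,t}}\le\alpha w_{i,t}$. Then, for any alarm rule, each stream has probability at most $\alpha$ of ever being flagged while IC.
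\end{itemize}
\end{theorem}

Part (c) is for users who, like Li, ask only for PCER control. The rest of the paper concerns rule \eqref{eq:sc}. An alarm may come with no flag. This is unavoidable: if the IC-ARL were finite and every alarm produced a flag, $\text{GFDR}_T$ would tend to $1$ under $P_0$.

\section{Identification delay}

\subsection{Comparison with all valid schemes}

Let all streams have IC density $f_0$. A \emph{fault} is a list $(s_1,f_1),\ldots,(s_{m_1},f_{m_1})$ of integer lags $0\le s_j\le L$ and OC densities $f_j$, with $1\le m_1\le m$. It starts at a time $\nu$ and strikes distinct streams $\pi(1),\ldots,\pi(m_1)$. Stream $\pi(j)$ is i.i.d.\ $f_j$ from time $\nu+s_j$ on, and the remaining streams stay IC. We assume that, for constants $\eta\in(0,1]$ and $\kappa\ge0$:
\begin{itemize}
\item[(C1)] each $f_j$ is absolutely continuous with respect to $f_0$, and $\int\sqrt{f_0f_j}\le e^{-\eta}$;
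\item[(C2)] $W_{i,t}\ge\sum_{u=t-l+1}^t\log(f_j/f_0)(X_{i,u})-\kappa\log(l+1)$ for all $i$, $j$ and $1\le l\le t$.
\end{itemize}
Condition (C1) keeps the changes away from zero, and (C2) says that the local statistic responds to them. Examples follow in Section 4.2.

A scheme could be built for one particular time and place. We therefore take $\nu$ uniform on $\{1,\ldots,T\}$ and $\pi$ uniform among injections. We also pick $J$ uniformly from $\{1,\ldots,m_1\}$, all independently. The \emph{delay} of a scheme is the number of OC observations of stream $\pi(J)$ up to and including the first time that it is correctly flagged. Its mean is the average time to detect the OC streams, called ATDOC by Li (2017). Put
\begin{equation}\label{eq:H}
H=\log\frac m{m_1}+\max\Big\{\log\frac1\alpha,\ \frac1{m_1}\log\frac T\alpha\Big\}
\end{equation}
and
\[
K_0=H+L+2+\min\Big\{\frac1\alpha,\ \frac m{m-m_1+1}\Big\}.
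\]
The last term of $K_0$ is bounded if $\alpha$ is fixed or if $m_1\le m/2$.

\begin{theorem}\label{thm:opt}
Assume \eqref{eq:W}, (C1), (C2) and $h\le\log(4T/\alpha)$. Let $D$ be the delay of the two-stage procedure, and let $D'$ be the delay of any valid scheme on the same data. There is a constant $C$, depending only on $\eta$ and $\kappa$, such that
\[
P\big(D'<D-C\log K\big)\le\alpha+\frac CK\qquad\text{for all }K\ge K_0 .
\]
\end{theorem}

The competing scheme may know $T$ and the whole list $(s_j,f_j)$, and it need not satisfy any IC-ARL requirement. The two-stage procedure does not use $T$, $m_1$ or the lags. The condition on $h$ allows every nominal IC-ARL up to $T/\alpha$. When the OC streams are alike, the delay can be given explicitly.

\begin{corollary}\label{cor:atdoc}
In Theorem \ref{thm:opt}, let $L=0$, $f_j=f_1$ for all $j$, and $m_1\le m/2$. Suppose that $\log(f_1/f_0)$ has mean $I$ and finite variance under $f_1$. Then, with $C$ depending only on $f_0$, $f_1$ and $\kappa$,
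\[
E(D\mid\nu,\pi)\le\frac HI+C\sqrt H,\qquad E(D')\ge(1-\alpha)\frac HI-C\sqrt H .
\]
The same bounds hold for all $m_1\le m$ if $C$ may also depend on $\alpha$.
\end{corollary}

The factor $1-\alpha$ reflects the valid but useless scheme that, with probability $\alpha$, flags every stream at every time. For comparison, the e-BH procedure at level $\alpha/T$ requires a local likelihood ratio of $mT/(\alpha R_t)$. With $R_t$ of order $m_1$, this takes about $I^{-1}\log\{mT/(\alpha m_1)\}$ observations. For fixed $m$ and $\alpha$ and large $T$, our delay is smaller by the factor $m_1$. Once $m_1\ge\log(T/\alpha)/\log(1/\alpha)$, the horizon disappears from \eqref{eq:H} altogether, and $H$ equals the threshold $\log\{m/(\alpha m_1)\}$ of a single test at level $\alpha$.

\subsection{CUSUM charts and Gaussian location shifts}

If all $f_j$ equal a known $f_1$, we can use the CUSUM statistic
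\[
W_{i,0}=0,\qquad W_{i,t}=\max\{0,\ W_{i,t-1}+\log(f_1/f_0)(X_{i,t})\}.
\]
It satisfies (C2) with $\kappa=0$. It satisfies \eqref{eq:W} by Ville's inequality, applied to the likelihood ratios multiplied backwards from time $t$.

If $f_0$ is $N(0,1)$ and $f_j$ is $N(\delta_j,1)$ with unknown $\delta_j\neq0$, take
\[
W_{i,t}=0\vee\max_{1\le l\le t}\Big\{\frac1{2l}\Big(\sum_{u=t-l+1}^tX_{i,u}\Big)^2-\log\{l(l+1)\}\Big\}.
\]
A union bound and $P(|N(0,1)|\ge z)\le e^{-z^2/2}$ give \eqref{eq:W}. Since $v^2/(2l)\ge\delta v-l\delta^2/2$ for all $v$ and $\delta$, (C2) holds with $\kappa=2$. Condition (C1) holds with $\eta=\min\{1,\min_j\delta_j^2/8\}$. Thus one procedure satisfies Theorem \ref{thm:opt} for shifts of all sizes and signs, including both the equal and the increasing allocations of Li (2017).

\subsection{Sharpness}

The orders of the two allowances in Theorem \ref{thm:opt} cannot be reduced by any scheme that, like ours, does not depend on $T$.

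\begin{proposition}\label{prop:sharp}
Let $m=1$, $L=0$ and $\alpha\le1/4$. Let $f_0$ be uniform on $\{0,1\}$ and $f_1$ the point mass at $1$. Fix any valid scheme, with delay $D$. For infinitely many $T$ there is a valid scheme with $P(D'<D-\frac12\log H)\ge\frac12$, and another with $P(D'<D-H)\ge\alpha/2$.
\end{proposition}

\section{Concluding Remarks}

For independent streams, the global FDR can be controlled together with the IC-ARL, and \eqref{eq:H} describes what this costs. Each OC stream pays $\log(m/m_1)$ for its location. The price of the unknown time of the fault is divided among the OC streams.

The results have limits. Independence between streams is used in Theorem \ref{thm:valid}. If flagged streams are repaired while the others keep running, as in Li's simulations, this independence is lost, and our guarantee covers only the flags up to the first repair. Theorem \ref{thm:opt} weakens when the changes are spread over a long period $L$, and when $\alpha\to0$ while almost all streams fail. Finally, its constants are far from optimized and we report no simulations, so the size of the gain at moderate $H$ remains to be measured.

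\appendix
\section*{Appendix: Proofs}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

\subsection*{Proof of Theorem \ref{thm:valid}}

(a) Bound the maximum defining $e^{G_t}$ by a sum. If all streams are IC at time $t$, independence gives
\begin{equation}\label{eq:EG}
E(e^{G_t})\le\sum_{l=0}^m\binom ml\frac{l!}{(2m)^l}\le\sum_{l\ge0}2^{-l}=2 .
\end{equation}
Hence $P_0(G_t>h)\le1/(2\gamma)$, and the run length exceeds $n$ with probability at least $1-n/(2\gamma)$. Its mean is at least $\int_0^{2\gamma}\{1-x/(2\gamma)\}dx=\gamma$.

(b) The first inequality holds pathwise, since each $V_t$ is divided by at least $R_t\vee 1$. Whatever the alarm rule, $\R_t$ is empty or self-consistent, so
\[
\frac{V_t}{R_t\vee1}\le\frac\alpha m\sum_{i:\,t<\tau_i}w_{i,t}e_{i,t}.
\]
The two factors in each term are independent, and $E(e_{i,t})\le1$. Therefore $\sum_t\text{LFDR}_t\le(\alpha/m)\sum_iE(\sum_tw_{i,t})\le\alpha$. For the PCER, note that $V_t/m\le V_t/(R_t\vee1)$.

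(c) By independence and \eqref{eq:W}, $P(e^{-W_{i,t}}\le\alpha w_{i,t})\le\alpha E(w_{i,t})$ for $t<\tau_i$. Now sum over $t$. \qed

\subsection*{Proof of Theorem \ref{thm:opt}}

We define a benchmark time that knows $\nu$ and $\pi$. We show that no valid scheme is earlier than the benchmark and that our procedure is only slightly later. Write
\[
k=m_1,\qquad a=\log(m/k),\qquad H_1=a+\log(1/\alpha),\qquad \lambda=\log K,
\]
\[
n=L+\lceil(H+2\lambda)/\eta\rceil,\qquad r=\lceil(60+2\kappa)\lambda/\eta\rceil .
\]
The theorem is trivial for $K\le C$. So we may assume that $K$ exceeds a constant depending on $\eta$ and $\kappa$, and hence that
\begin{equation}\label{eq:size}
K\ge100,\qquad n+r+K+3\le K^2 .
\end{equation}

We index time $t=\nu+d-1$ by $d\ge1$. Let $S_d=\{j:s_j<d\}$ be the components of the fault that have begun by then. For $j\in S_d$ put
\[
Z_j(d)=\sum_{u=\nu+s_j}^{\nu+d-1}\log\frac{f_j}{f_0}(X_{\pi(j),u}),
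\qquad\text{and let}\qquad
Y(d)=\sum_{j\in S_d}\log\big(1+2e^{Z_j(d)-a}\big).
\]
With $x=H_1-8\lambda$ and $y=\log(T/\alpha)-\log k-10\lambda$, the benchmark is
\[
\theta^*=\min\{d>s_J:\ Z_J(d)\ge x\text{ and }Y(d)\ge y\}.
\]
The two schemes first flag $\pi(J)$ correctly at $\theta=D+s_J$ and $\theta'=D'+s_J$.

\begin{lemma}\label{lem:low}
$P(\theta'\le n,\ \theta'<\theta^*)\le\alpha+4/K$.
\end{lemma}

\begin{lemma}\label{lem:up}
Given $\nu$ and $\pi$, with probability at least $1-9/K$ we have $\theta^*\le n$ and $\theta\le\theta^*+r$.
\end{lemma}

Outside the two exceptional events, $\theta'\ge\theta^*\ge\theta-r$. Hence $P(D'<D-r)\le\alpha+13/K$, which is the theorem. It remains to prove the lemmas.

\begin{proof}[Proof of Lemma \ref{lem:low}]
Here $\R_t$, $R_t$ and $V_t$ refer to the competing scheme. Put $N_t=\sum_{u\le t}R_u$ and $N=K^4k$. On the event in the lemma, one of the following occurs, where $t=\nu+d-1$:
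\begin{itemize}
\item[(i)] $N_{\nu+n-1}>N$;
\item[(ii)] for some $s_J<d\le n$, we have $\pi(J)\in\R_t$, $N_t\le N$ and $Z_J(d)<x$;
\item[(iii)] for some $d\le n$, the event $E_t=\{R_t\ge1,\ N_t\le N\}$ occurs and $Y(d)<y$.
\end{itemize}

\emph{Event (i).} At most $nk\le K^2k$ flags up to time $\nu+n-1$ are correct. On (i), the proportion of false flags at that horizon thus exceeds $1-K^{-2}$. By validity, (i) has probability at most $\alpha/(1-K^{-2})\le\alpha+1/K$.

\emph{Event (ii).} Fix $\nu$, $J=j$ and $d>s_j$. Let $Q$ be the law obtained by deleting component $j$ of the fault, so that stream $\pi(j)$ stays IC. Up to time $t$ we have $dP/dQ=e^{Z_j(d)}$. Under $Q$, given the data and the other values of $\pi$, the index $\pi(j)$ is uniform on $m-k+1$ IC streams. Therefore
\[
P\big(\pi(j)\in\R_t,\ N_t\le N,\ Z_j(d)<x\big)
\le\frac{e^xE_Q(V_t1\{N_t\le N\})}{m-k+1}\le\frac{e^xN\alpha}{m-k+1}.
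\]
The last step uses $V_t1\{N_t\le N\}\le N\sum_{u\le t}V_u/(N_t\vee1)$ and validity under $Q$. Summing over $d\le n\le K^2$ gives at most $K^{-2}m/(m-k+1)$. This is at most $1/K$ if $m/(m-k+1)\le K$.

Otherwise $k>m/2$, and $1/\alpha\le K$ by the definition of $K_0$. Then $x\le-6\lambda$, so $P(Z_j(d)<x)\le e^xE(e^{-Z_j(d)})\le K^{-6}$. In both cases (ii) has probability at most $1/K$.

\emph{Event (iii).} Generate $\pi$ in two steps. First choose, uniformly at random, disjoint blocks $U_1,\ldots,U_k$ of $q=\lfloor m/k\rfloor$ streams each. Then choose $\pi(j)$ uniformly from $U_j$. Given $\nu$ and the blocks, the likelihood ratio of the data up to $t$ with respect to $P_0$ is
\[
\Lambda=\prod_{j\in S_d}\frac1q\sum_{i\in U_j}\prod_{u=\nu+s_j}^t\frac{f_j}{f_0}(X_{i,u}).
\]
Condition also on $\pi$ and on the data of the streams $\pi(j)$. The other streams are IC and independent, and $q\ge m/(2k)$. So the conditional mean of $\Lambda$ is
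\[
\prod_{j\in S_d}\frac{e^{Z_j(d)}+q-1}{q}\le e^{Y(d)}.
\]
Markov's inequality gives $P(\Lambda>K^3e^y,\ Y(d)<y)\le K^{-3}$. A change of measure gives $P(E_t,\ \Lambda\le K^3e^y\mid\nu)\le K^3e^yP_0(E_t)$.

At most $N$ of the events $E_t$ can occur, and none occurs unless some flag is raised. Under $P_0$ the probability of ever raising a flag is $\lim_t\text{GFDR}_t\le\alpha$. Thus $\sum_tP_0(E_t)\le N\alpha$. Now sum over $d\le n$ and average over $\nu$. Each $t$ arises from at most $n$ pairs $(\nu,d)$, so (iii) has probability at most
\[
nK^{-3}+K^3e^y\,\frac{nN\alpha}T\le\frac2K .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:up}]
Condition on $\nu$ and $\pi$, and relabel the streams so that $\pi(j)=j$. If $\xi$ is a sum of $l$ independent post-change log-likelihood ratios, from any of the components, then (C1) gives
\begin{equation}\label{eq:ch}
P(\xi<\eta l)\le e^{\eta l/2}E(e^{-\xi/2})\le e^{-\eta l/2}.
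\end{equation}
We first discard four events, of total probability at most $9/K$.

\emph{Step 1.} By \eqref{eq:ch}, except with probability $2/K$ we have $Z_J(n)\ge H$ and $\sum_jZ_j(n)\ge kH$. Then $Z_J(n)\ge x$ and $Y(n)\ge k(H-a)\ge y$, so $\theta^*\le n$.

\emph{Step 2.} Let $M(d)=\{j\in S_d:Z_j(d)\ge x\}$. Since $J$ is uniform and independent of the data,
\[
P\big(J\in M(d),\ |M(d)|<k/K^3\big)\le K^{-3}.
\]
Sum over $d\le n$. Except with probability $1/K$, we have $|M(\theta^*)|\ge k/K^3$ whenever $\theta^*\le n$.

\emph{Step 3.} By \eqref{eq:EG}, $\sum_{u<\nu}\rho_ue^{G_u}\le K$ except with probability $2/K$. Since $G_{-i,u}\le G_u$ and $b_{i,u}\le1$, this gives $B_{i,t}\le1+K+n+r\le K^2$ for all $i$ and $t\le\nu+n+r-1$. For these $t$,
\begin{equation}\label{eq:wb}
w_{i,t}\ge b_{i,t}/(2K^4).
\end{equation}

\emph{Step 4.} From now on let $d=\theta^*\le n$, $M=M(d)$ and
\[
A=\{j\in S_d:Z_j(d)\ge a-8\lambda\},\qquad l=|A| .
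\]
Then $J\in M\subseteq A$. Given $J$, $\theta^*$ is a stopping time. So the increments $\xi_j=Z_j(d+r)-Z_j(d)$, $j\in A$, are independent sums of $r$ fresh terms. Put $M'=\{j\in M:\xi_j\ge\eta r\}$. By \eqref{eq:ch} and Markov's inequality, except with probability $4e^{-\eta r/2}\le4/K$,
\begin{equation}\label{eq:inc}
J\in M',\qquad |M'|\ge|M|/2,\qquad \sum_{j\in A}\xi_j\ge\eta rl .
\end{equation}

\emph{Step 5.} The rest is deterministic. We show that at time $t=\nu+d+r-1$ there is an alarm and $M'$ is self-consistent. By Step 2, $k/K^3\le l\le k$, so $\log k\le\log l+3\lambda\le4l\lambda$.

A term of $Y(d)$ with $j\in A$ is at most $Z_j(d)-a+9\lambda$. The other terms add up to at most $2kK^{-8}\le l\lambda$. Since $Y(d)\ge y\ge\log(T/\alpha)-14l\lambda$, we obtain
\[
\frac1l\sum_{j\in A}Z_j(d)\ge z-24\lambda,\qquad\text{where }z=a+\frac1l\log\frac T\alpha\le K^3H\le K^4 .
\]
By (C2) and \eqref{eq:size}, $W_{j,t}\ge Z_j(d)+\xi_j-2\kappa\lambda$ for $j\in A$. Hence \eqref{eq:inc} and the choice of $r$ give
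\[
\frac1l\sum_{j\in A}W_{j,t}\ge z+36\lambda,\qquad W_{j,t}\ge H_1+52\lambda\quad(j\in M').
\]
The function $\log\phi$ is increasing and convex, and $\log\phi(v)\ge v-10\lambda$ for $0\le v\le K^5-2$. By Jensen's inequality,
\begin{equation}\label{eq:e}
\frac1l\sum_{j\in A}\log e_{j,t}\ge z+26\lambda,\qquad \log e_{j,t}\ge H_1+42\lambda\quad(j\in M').
\end{equation}

Let $\Gamma$ be the value of the expression in braces in \eqref{eq:G} at the set $A$. From $l!\ge(l/e)^l$ and $l\ge k/K^3$ we get $\log\{l!/(2m)^l\}\ge-l(a+4\lambda)$. Therefore
\[
G_t\ge\Gamma\ge\log(T/\alpha)+22l\lambda>h,
\]
and there is an alarm at time $t$. For $j\in A$, using the set $A\setminus\{j\}$ in $G_{-j,t}$ gives
\[
G_{-j,t}+\log e_{j,t}\ge\Gamma+\log(2m/l)\ge\Gamma+a .
\]
Next, $t+3\le TK^2$ and $\log(TK^2)\le kH+2\lambda\le kK^2$. So
\[
\log(1/\rho_t)\le\log T+2\log k+6\lambda\le\log T+14l\lambda .
\]
The last three displays yield $\log(\rho_te^{G_{-j,t}}e_{j,t})\ge H_1+8\lambda$. Together with \eqref{eq:e}, this gives $b_{j,t}e_{j,t}\ge K^8m/(\alpha k)$ for $j\in M'$. Finally, by \eqref{eq:wb} and $|M'|\ge k/(2K^3)$,
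\[
w_{j,t}e_{j,t}\ge\frac{K^4m}{2\alpha k}\ge\frac m{\alpha|M'|}\qquad(j\in M').
\]
Thus $M'$ is self-consistent, and $J\in M'\subseteq\R_t$.
\end{proof}

\subsection*{Proof of Corollary \ref{cor:atdoc}}

Take the largest $\eta\le1$ allowed by (C1); then $I\ge2\eta$ by Jensen's inequality. Take $K=H+C_1$, with the constant $C_1$ so large that $K\ge K_0$ and \eqref{eq:size} holds for this and all larger $K$. As $H\ge\log2$, we have $\lambda\le C\sqrt H$ and $n\le CH$. Put
\[
\Delta_j=\max_{d\le n}|Z_j(d)-Id|,\qquad \Delta=\Delta_J+\frac1k\sum_j\Delta_j .
\]
Doob's inequality gives $E(\Delta)\le C\sqrt H$. We claim that
\begin{equation}\label{eq:bench}
|I(\theta^*\wedge n)-H|\le\Delta+C\lambda .
\end{equation}

If $d\le n$ and $Id\ge H+\Delta$, then $Z_J(d)\ge x$ and $Y(d)\ge k(H-a)\ge y$. This gives the upper bound in \eqref{eq:bench}. For the lower bound, note that $In\ge H$, so we may suppose that $d=\theta^*\le n$. Then $Id\ge H_1-8\lambda-\Delta_J$. In particular $(Id-a)_+\le Id-a+8\lambda+\Delta_J$, and so
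\[
\frac yk\le\frac{Y(d)}k\le\log3+(Id-a)_++\frac1k\sum_j\Delta_j\le Id-a+\Delta+C\lambda .
\]
Since $y/k\ge k^{-1}\log(T/\alpha)-11\lambda$, these two lower bounds on $Id$ prove \eqref{eq:bench}. Hence $E|\theta^*\wedge n-H/I|\le C\sqrt H$, also conditionally on $\nu$ and $\pi$.

By Lemma \ref{lem:low}, $D'\ge\theta^*\wedge n$ outside an event of probability $\alpha+4/K$. Therefore $E(D')\ge(1-\alpha-4/K)H/I-C\sqrt H$, which is the lower bound.

For the upper bound, condition on $\nu$ and $\pi$. Lemma \ref{lem:up} with $Ke^v$ in place of $K$ gives $P\{D>C_2(H+v)\}\le9e^{-v}/K$ for all $v\ge0$ and some constant $C_2$. So $E(D-C_2H)_+\le C$. Applying Lemma \ref{lem:up} once more, with $K$ itself,
\[
E(D)\le E(\theta^*\wedge n)+r+9C_2H/K+C\le H/I+C\sqrt H .\qquad\qed
\]

\subsection*{Proof of Proposition \ref{prop:sharp}}

Let $\sigma$ be the time of the first flag of the given scheme, so that $P_0(\sigma<\infty)\le\alpha$. The numbers $\beta_j=P_0(2^{j-2}<\sigma\le2^{j+1})$ have a finite sum. Hence $\beta_j\le1/j$ for infinitely many $j$. For a large such $j$, put $T=2^j$ and $d=\lfloor j+\frac12\log_2j\rfloor$.

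For $t\ge\nu$ we have $P(\sigma=t\mid\nu)\le2^{t-\nu+1}P_0(\sigma=t)$. Summing over $\nu$ for each $t$,
\[
P(\nu>T/4,\ \nu\le\sigma<\nu+d)\le2^{d+1}\beta_j/T\le2/\sqrt j .
\]
Also $P(\sigma<\nu\mid\nu)\le\alpha$. So $P(D>d)\ge\frac34(1-\alpha)-2/\sqrt j\ge\frac12$.

The first competitor flags at each $t\le2T$ at which the last $d'=\lceil\log_2(2T/\alpha)\rceil$ observations all equal $1$. It raises a false flag with probability at most $2T2^{-d'}\le\alpha$, so it is valid, and $D'\le d'$. Since $H=j\log2+\log(1/\alpha)$, we have $d+1-d'>\frac12\log H$ for large $j$. This proves the first claim.

The second competitor flags at all times with probability $\alpha$, independently of the data, and otherwise never flags. It is valid, it has $D'=1$ with probability $\alpha$, and $d>H+1$ for large $j$. This proves the second claim. \qed

\section*{References}
\small
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt}
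\item Benjamini, Y. and Hochberg, Y. (1995). Controlling the false discovery rate: a practical and powerful approach to multiple testing. \emph{J. R. Stat. Soc. B} 57, 289--300.
\item Chan, H. P. (2017). Optimal sequential detection in multi-stream data. \emph{Ann. Statist.} 45, 2736--2763.
\item Chen, J., Zhang, W. and Poor, H. V. (2020). A false discovery rate oriented approach to parallel sequential change detection problems. \emph{IEEE Trans. Signal Process.} 68, 1823--1836.
\item Dandapanthula, S. and Ramdas, A. (2025, revised 2026). Multiple testing in multi-stream sequential change detection. arXiv:2501.04130.
\item Dubey, P. and Huo, X. (2026). Pooling sequential evidence across hypotheses: rate-optimal multiple testing at a fixed horizon. arXiv:2609.27465.
\item Fellouris, G. and Sokolov, G. (2016). Second-order asymptotic optimality in multisensor sequential change detection. \emph{IEEE Trans. Inform. Theory} 62, 3662--3675.
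\item Gandy, A. and Lau, F. D.-H. (2013). Non-restarting CUSUM charts and control of the false discovery rate. \emph{Biometrika} 100, 261--268.
\item Halme, T. and Koivunen, V. (2026). Multi-stream quickest change detection: foundations and recent advances. arXiv:2604.18008.
\item Heller, R., Chatterjee, N., Krieger, A. and Shi, J. (2018). Post-selection inference following aggregate level hypothesis testing in large-scale genomic data. \emph{J. Amer. Statist. Assoc.} 113, 1770--1783.
\item Heller, R., Meir, A. and Chatterjee, N. (2019). Post-selection estimation and testing following aggregate association tests. \emph{J. R. Stat. Soc. B} 81, 547--573.
\item Ignatiadis, N. and Huber, W. (2021). Covariate powered cross-weighted multiple testing. \emph{J. R. Stat. Soc. B} 83, 720--751.
\item Lai, T. L. (1998). Information bounds and quick detection of parameter changes in stochastic systems. \emph{IEEE Trans. Inform. Theory} 44, 2917--2929.
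\item Lan, K. K. G. and DeMets, D. L. (1983). Discrete sequential boundaries for clinical trials. \emph{Biometrika} 70, 659--663.
\item Lee et al. (2025). Sequential change point detection with FDR control in reconfigurable sensor networks. arXiv:2504.06526.
\item Li, J. (2017). A two-stage online monitoring procedure for high-dimensional data streams. arXiv:1712.05074.
\item Mei, Y. (2010). Efficient scalable schemes for monitoring a large number of data streams. \emph{Biometrika} 97, 419--433.
\item Vovk, V. and Wang, R. (2021). E-values: calibration, combination and applications. \emph{Ann. Statist.} 49, 1736--1754.
\item Wang, R. and Ramdas, A. (2022). False discovery rate control with e-values. \emph{J. R. Stat. Soc. B} 84, 822--852.
\item Xie, Y. and Siegmund, D. (2013). Sequential multi-sensor change-point detection. \emph{Ann. Statist.} 41, 670--692.
\item Zou, C., Wang, Z., Zi, X. and Jiang, W. (2015). An efficient online monitoring method for high-dimensional data streams. \emph{Technometrics} 57, 374--387.
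\end{list}

\end{document}
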